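\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cc}{cc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cops and Robber -- When Every Cop Needs a Backup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Cops and Attacking Robbers}, the robber may eliminate a cop by moving onto her.
The number $\cc(G)$ of cops needed to win this game on a graph~$G$ lies between the classical cop number $c(G)$ and $2c(G)$, because the cops can walk in pairs.
Bonato et al.\ asked in 2013 how large $\cc(G)$ can be compared to $c(G)$.
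Clow, Huggan and Messinger found graphs on which the two numbers differ by~$3$, and conjectured that the difference is unbounded.

We answer the question and prove the conjecture: whenever $1\le k\le\ell\le 2k$, some connected graph has $c(G)=k$ and $\cc(G)=\ell$.
We also show that the factor~$2$ cannot be improved for graphs of maximum degree~$3$ and arbitrarily large girth, although the difference is known to be at most~$2$ on bipartite graphs.
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robber}, a team of cops pursues one robber on a finite connected graph~$G$.
First the cops choose their starting vertices, and then the robber chooses his.
After that the two sides alternate, beginning with the cops.
In a turn, each piece of the moving side either steps to a neighbor or passes.
Everyone sees all positions, and cops may share a vertex.
The robber is \emph{captured} once he shares a vertex with a cop.
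The \emph{cop number} $c(G)$ is the least number of cops that can force a capture.

We study a version in which coming close to the robber is dangerous.

\begin{description}
\item[Attacking Version.]
If the robber moves onto an occupied vertex, then he \emph{attacks}: one cop on that vertex is removed from the game.
He is captured if a second cop stands there, or whenever a cop moves onto him.
Choosing an occupied starting vertex is not an attack.
The \emph{attacking cop number} $\cc(G)$ is the least number of cops that can force a capture under these rules.
\end{description}

The option to attack cannot hurt the robber.
On the other hand, the cops may run a classical strategy with each cop accompanied by a partner, so that every attack is punished.
Hence
\begin{equation}\label{eq:trivial}
c(G)\le \cc(G)\le 2c(G).
\end{equation}
Bonato et al.~\cite{Bonato} introduced the game and observed~\eqref{eq:trivial}.
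As one of its main open questions they asked how large $\cc(G)$ can be relative to $c(G)$, noting that they had no graph with $c(G)>2$ and $\cc(G)=2c(G)$.
Clow, Huggan and Messinger~\cite{Clow} later proposed the following.

\begin{conjecture}[\cite{Clow}]\label{conj}
For every integer~$k$ there is a connected graph~$G$ with $\cc(G)-c(G)\ge k$.
\end{conjecture}

\subsection{Our Results}

We first show that~\eqref{eq:trivial} is the only relation between the two numbers.
This answers the question of Bonato et al.\ and proves Conjecture~\ref{conj}.

\begin{theorem}\label{thm:pairs}
Let $k$ and $\ell$ be positive integers.
There is a connected graph~$G$ with $c(G)=k$ and $\cc(G)=\ell$ if and only if $k\le\ell\le2k$.
\end{theorem}

The graphs behind Theorem~\ref{thm:pairs} contain large cliques, and many cops have to stand next to the robber at the same time.
One might expect that in sparse graphs a few spare cops can protect the whole team.
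For bipartite graphs this is true, as they satisfy $\cc(G)\le c(G)+2$~\cite{Bonato}.
Our second result shows that it fails even for subcubic graphs that locally look like trees.

\begin{theorem}\label{thm:subcubic}
For all positive integers $k$ and $g$ there is a connected graph~$G$ of maximum degree~$3$ and girth at least~$g$ with
\[
c(G)\le k+3\qquad\text{and}\qquad \cc(G)\ge 2k.
\]
\end{theorem}

These graphs satisfy $\cc(G)\ge 2c(G)-6$, and $c(G)\ge k$ by~\eqref{eq:trivial}.
Both constructions are explicit.

\subsection{Related Work}

The classical game goes back to Quilliot~\cite{Quilliot} and to Nowakowski and Winkler~\cite{NW}, and the cop number to Aigner and Fromme~\cite{AF}.

For the attacking version, Bonato et al.~\cite{Bonato} showed that the line graph of the Petersen graph has $c=2$ and $\cc=4$.
Their lower bound applies to line graphs of suitable hypergraphs.
It splits the surroundings of the robber into $k$ parts and finds a part with at most one cop, a counting step that we also use.
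Clow, Huggan and Messinger~\cite{Clow} found, with computer assistance, $17$ graphs on $58$ vertices with $c=3$ and $\cc=6$.
This is the largest difference we know of in the literature.
They also proved the tight bound $\cc\le4$ for bipartite planar graphs.
The attacking cop number is further the subject of a bachelor's thesis by Brendle~\cite{Brendle}, whose full text was not available to us.

A bound of $2c(G)$ also holds in the version in which all pieces must move in every turn.
Gromovikov, Kinnersley and Seamone~\cite{GKS} proved that it is tight there.

Our proof of Theorem~\ref{thm:subcubic} uses a technique of Jungeblut, Schneider and Ueckerdt~\cite{JSU}, who separated capturing from surrounding on subcubic graphs.
They replace the vertices of a base graph by binary trees and its edges by long paths, and glue on a second copy in which a cop can imitate the robber.
Short access paths let her get into position while he travels along a long path.
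We use $k$ copies, each controlling only a part of the robber's exits, and glue them on through odd cycles that expose the imitating cop to an attack.

\subsection{Outline of the Paper}

Section~\ref{sec:pairs} contains the proof of Theorem~\ref{thm:pairs}, and Section~\ref{sec:subcubic} that of Theorem~\ref{thm:subcubic}.
The two sections are independent.
We write $[k]=\{1,\dots,k\}$, and say that a vertex~$u$, or a cop on~$u$, \emph{dominates} the vertices of the closed neighborhood $N[u]$.

\section{Realizing All Pairs}\label{sec:pairs}

We give the robber $k$ directions of escape.
Each of them can be closed from just one vertex, and for $m$ of the directions this vertex is adjacent to the robber.
The construction ensures that no cop can protect two of these vertices.

\paragraph{The Graph $H$.}
Let $k\ge1$ and let $p>2k^2$ be a prime.
The bipartite graph~$H$ has vertex set $\{0,1\}\times\F_p\times\F_p$, and $(0,x,y)$ is adjacent to $(1,x',y')$ if $y'-y=xx'$.
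This is the incidence graph of the points and the non-vertical lines of the affine plane.
Two distinct vertices $(\sigma,x_1,y_1)$ and $(\sigma,x_2,y_2)$ have exactly one common neighbor if $x_1\ne x_2$, and none if $x_1=x_2$.

Fix a map $\chi\colon\F_p\to[k]$ that takes each value at least $2k$ times, and give the edge between $(0,x,y)$ and $(1,x',y')$ the \emph{color} $\chi(x+x')$.
Let $N_j(v)$ be the set of vertices joined to~$v$ by an edge of color~$j$, and let $N_j[v]=N_j(v)\cup\{v\}$.
Then $|N_j(v)|\ge 2k$ for all $v$ and~$j$.

\paragraph{The Graph $G[k,m]$.}
Let $0\le m\le k$.
Take disjoint copies $H_a$ of~$H$, one for each $a\in\F_p$, and call their vertices \emph{points}.
For a point~$v$, the sets $N_j(v)$ and $N_j[v]$ are taken within its copy.
For each $j\in[k]$ add a clique~$Z_j$ that has one vertex, called a \emph{hub}, for each vertex of~$H$.
The hub of~$Z_j$ that belongs to $(\sigma,x,y)$ has a \emph{center} in each copy~$H_a$, namely the point $(\sigma,x,y+ja)$.
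For each of its centers~$v$, join this hub to all of $N_j[v]$ if $j\le m$, and to all of $N_j(v)$ if $j>m$.
The resulting graph $G[k,m]$ is connected.

Every point~$v$ is a center of exactly one hub in~$Z_j$, which we denote by $z_j(v)$.
Note that $z_j(v)$ is adjacent to~$v$ if and only if $j\le m$.

\begin{lemma}\label{lem:hubs}
For every point~$v$ the following hold.
\begin{enumerate}
\item[(a)] Each vertex other than $v$ and $z_j(v)$ dominates at most one vertex of $N_j(v)$.
\item[(b)] If $i\ne j$, then $N[z_i(v)]\cap N[z_j(v)]\subseteq\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=(\sigma,x,y)$ lie in~$H_a$.

(a) Since $H$ has neither triangles nor $4$-cycles, a point $u\ne v$ dominates at most one neighbor of~$v$ in~$H_a$.
A hub of~$Z_i$ with center~$u$ in~$H_a$ dominates only vertices of $N_i[u]$ in this copy.
For $u\ne v$ we are done by the first sentence.
For $u=v$ we have $i\ne j$, and $N_i[v]$ is disjoint from $N_j(v)$.

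(b) No hub lies in both sets, as there are no edges between $Z_i$ and~$Z_j$.
In~$H_a$ we have $N_i[v]\cap N_j[v]=\{v\}$.
In a copy $H_b$ with $b\ne a$, the two centers are $(\sigma,x,y+i(b-a))$ and $(\sigma,x,y+j(b-a))$.
They are distinct because $p>k$.
They are not adjacent and have no common neighbor in~$H_b$, so their closed neighborhoods in~$H_b$ are disjoint.
\end{proof}

\begin{lemma}\label{lem:values}
Let $G=G[k,m]$.
If $m\ge1$, then $c(G)=k$ and $\cc(G)=k+m$.
If $m=0$, then $c(G)=\cc(G)=k+1$.
\end{lemma}

\begin{proof}
\emph{Upper bounds.}
Start with one cop in each~$Z_j$.
The robber must start on a point~$v$, or he is captured at once.
The cop in~$Z_j$ now moves to $z_j(v)$.
Then all hubs and all sets $N_j(v)$ are dominated, and hence so is every neighbor of~$v$.

If $m\ge1$, then $z_1(v)$ also dominates~$v$, which shows $c(G)\le k$.
The robber is adjacent only to the cops on $z_1(v),\dots,z_m(v)$.
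Giving each of them a partner shows $\cc(G)\le k+m$.

If $m=0$, then we start one further cop in~$Z_1$ and move her to $z_1(u)$ for some $u\in N_1(v)$.
She dominates~$v$.
She is the only cop adjacent to the robber, and her vertex is dominated from $z_1(v)$.
Thus $\cc(G)\le k+1$.

\smallskip\noindent
\emph{Lower bounds.}
In all cases below there are at most $2k-1$ cops, so at any time some copy of~$H$ contains no cop.
Each cop dominates at most $p+1$ of the $2p^2$ points of such a copy.
The robber can therefore start on an undominated point.
We show that he can end each turn on an undominated vertex.

Suppose that it is his turn, and that he is on a point~$v$ and not captured.
If some $z_j(v)$ is unoccupied, then by Lemma~\ref{lem:hubs}(a) one of the at least $2k$ points in $N_j(v)$ is undominated, and he moves there.
Against $k-1$ cops this is always possible, so $c(G)\ge k$.

Suppose now that all of $z_1(v),\dots,z_k(v)$ are occupied.
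If $m=0$ and there are only $k$ cops, then $v$ is undominated and the robber passes.
Hence $c(G)\ge k+1$ for $m=0$.

It remains to consider the attacking game with $m\ge1$ and at most $k+m-1$ cops.
No cop is on~$v$, so by Lemma~\ref{lem:hubs}(b) each cop lies in at most one of the sets $N[z_j(v)]$.
Each of these $k$ sets contains a cop.
Consequently there is a $j\le m$ such that the cop on $z_j(v)$ is the only one in $N[z_j(v)]$.
The robber attacks her, and his new vertex is undominated.
After the cops' reply he chooses a copy of~$H$ without cops.
Let $u$ be the center of his hub in this copy.
No cop is on~$u$, and the robber himself is on $z_j(u)$.
By Lemma~\ref{lem:hubs}(a) he can move to an undominated point of $N_j(u)$.
Hence $\cc(G)\ge k+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The condition is necessary by~\eqref{eq:trivial}.
For $k<\ell\le2k$ take $G[k,\ell-k]$, for $k=\ell\ge2$ take $G[k-1,0]$, and for $k=\ell=1$ take a single edge.
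\end{proof}

\section{When Every Cop Needs a Backup in a Sparse Graph}\label{sec:subcubic}

We turn to Theorem~\ref{thm:subcubic}.
Fix $k\ge1$ and an integer $h\ge2$ with $2h+1\ge g$.
Choose an integer~$s$ such that $d=2^{s-1}\ge20k^2$, and put
\[
\rho=3s+h+2.
\]
We build the graph~$G$ in four steps.

\paragraph{The Tree $T$.}
The tree~$T$ has a root with two children.
One child is the root of a complete binary tree with $d$ leaves.
These are the \emph{out-leaves}; they have depth~$s$ in~$T$ and are indexed by the \emph{labels} $i\in[d]$.
The other child is the root of a complete binary tree with $2d$ leaves.
These are the \emph{in-leaves}; they have depth $s+1$ and are indexed by the pairs $(i,+)$ and $(i,-)$ with $i\in[d]$.

The out-leaves form $d/2\ge10k^2$ pairs of siblings.
Assign a \emph{color} $\varphi(i)\in[k]$ to every label such that siblings get the same color and each color is used on at least $10k$ pairs.

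\paragraph{The Core $C$.}
Let $X=(\Z_3^2)^d$.
We call its elements \emph{nodes} and its $d$ factors \emph{blocks}.
Let $e_i^+$ and $e_i^-$ be the two unit vectors of block~$i$.
For every node~$x$ take $k+1$ copies of~$T$: the \emph{main tree} $T(x)$ and the \emph{mirror trees} $M_1(x),\dots,M_k(x)$.
These are the \emph{trees at~$x$}.
We write $r(x)$ for the root of $T(x)$ and $\Lambda(x)$ for its set of out-leaves.

Take a new path with one vertex for each mirror tree, and join this vertex to the root of that mirror tree by a path of length $2\rho+1$.
Together with the mirror trees this forms a tree~$C$, the \emph{core}.
Put $\lambda=|V(C)|$ and note that $\lambda>3\rho$.

\paragraph{The Gates.}
For each node~$x$ and label~$i$ take a \emph{gate} $Q(x,i)$.
It consists of a cycle $q_0q_1\cdots q_{2h}$ of length $2h+1$, a vertex~$b^+$ adjacent to~$q_h$, and a vertex~$b^-$ adjacent to~$q_{h+1}$.
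Inside a gate we have
\begin{equation}\label{eq:gate}
\dist(q_0,b^+)=\dist(q_0,b^-)=\dist(q_1,b^-)=h+1.
\end{equation}
The \emph{nodes of the gate} $Q(x,i)$ are $x$, $x+e_i^+$ and $x+e_i^-$.
The six vectors $\pm e_i^+$, $\pm e_i^-$ and $\pm(e_i^+-e_i^-)$ are distinct.
Hence two distinct nodes belong to at most one common gate, and if they do, then they differ in exactly one block.

\paragraph{The Graph $G$.}
We connect each gate $Q(x,i)$ to trees at its nodes by six new paths of length~$\lambda$, called \emph{segments}.
A segment includes its two ends.
The \emph{main segments} join
\begin{itemize}
\item the out-leaf $i$ of $T(x)$ to $q_0$,
\item the in-leaf $(i,+)$ of $T(x+e_i^+)$ to $b^+$, and
\item the in-leaf $(i,-)$ of $T(x+e_i^-)$ to $b^-$.
\end{itemize}
The \emph{mirror segments} join
\begin{itemize}
\item the out-leaf $i$ of $M_{\varphi(i)}(x)$ to $q_1$,
\item the in-leaf $(i,+)$ of $M_1(x+e_i^+)$ to $b^+$, and
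\item the in-leaf $(i,-)$ of $M_1(x+e_i^-)$ to $b^-$.
\end{itemize}
We denote the segment ending at~$q_0$ by $S(x,i)$, and the one ending at~$q_1$ by $S'(x,i)$.

This defines~$G$.
Both $G$ and $G-C$ are connected.
Since $h\ge2$, the vertices $q_0,q_1,q_h,q_{h+1}$ are distinct, and so $G$ has maximum degree~$3$.
A cycle either lies in a gate or contains a segment, so the girth is $2h+1$.
Finally,
\begin{equation}\label{eq:far}
\text{any two of the main and mirror trees have distance greater than $3\rho$.}
\end{equation}

\begin{lemma}\label{lem:upper}
We have $c(G)\le k+3$.
\end{lemma}

The idea is that three cops keep the robber running from one main tree to another.
While he approaches $T(x)$, the other $k$ cops enter the mirror trees at~$x$, where they imitate him.
Whichever segment he takes next, one of them arrives at the gate just in time.

\begin{proof}
We call the cops the \emph{guard}, the \emph{chaser}, the \emph{blocker} and the \emph{mirror cops} $1,\dots,k$.
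Suppose that the robber is never captured by the following strategy.

\smallskip\noindent
\emph{The guard.}
We use the standard method of guarding a retract.
Fix a vertex~$o$ of~$C$, and define $f\colon V(G)\to V(C)$ as follows.
On~$C$ it is the identity.
The vertex of a mirror segment that lies $n$ steps from its leaf is mapped to the vertex reached by walking $n$ steps in~$C$ from that leaf towards~$o$, stopping at~$o$.
All remaining vertices are mapped to~$o$.
As $\lambda=|V(C)|$, all gates are mapped to~$o$, and adjacent vertices have equal or adjacent images.
Since one cop wins on a tree, the guard can catch the image of the robber in~$C$, and she follows it from then on.
Afterwards the robber must stay in $G-C$.

\smallskip\noindent
\emph{The chaser.}
Next, the chaser enters $G-C$ and maintains a path in $G-C$ from herself to the robber.
If he steps to a vertex outside the path, she appends that vertex.
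Otherwise she cuts the path off at his position.
Then she takes one step along it.
The length of the path never grows over a round.
If it stays the same in some round, then the robber has moved and his step is the last edge of the path, so reversing this step would shorten the path.
The length can drop only finitely often.
Hence, from some time on, the robber \emph{runs}: he never passes and never reverses his last step.

\smallskip\noindent
\emph{The blocker.}
Whenever the robber is in a gate, the blocker moves towards the vertex~$q_0$ of that gate, or waits there.
A running robber who stays in one gate forever goes around its cycle and meets her.
He cannot run forever inside a main tree or a segment either.
Nor can he turn from a gate into a mirror segment, which is a dead end in $G-C$.
Thus he steps from a gate into a main segment infinitely often.

\smallskip\noindent
\emph{The mirror cops.}
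The mirror cops gather at~$o$.
If they are all there and the robber steps from a gate into a main segment, they begin an \emph{attempt}.
Should he pass or reverse a step during the attempt, they abandon it and return to~$o$.
By the above, some attempt is never abandoned.
We describe this attempt and show that it ends in a capture.

Let the robber's segment lead to a leaf of $T(x)$.
Up to and including their reply to his arrival at this leaf, the cops have $\lambda$ moves.
Mirror cop~$j$ uses them to reach the corresponding leaf of $M_j(x)$.
Then she copies each of his moves in $T(x)$ within $M_j(x)$.
Eventually he leaves $T(x)$ through another leaf.

If this is an in-leaf, then mirror cop~$1$ walks along the mirror segment that starts at her copy of the leaf.
Both segments have length~$\lambda$ and end in the same vertex, where she captures him.

If it is the out-leaf~$i$, then mirror cop $\varphi(i)$ walks along $S'(x,i)$.
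She answers his arrival at~$q_0$ by moving to~$q_1$.
His next $h$ moves must then be to $q_{2h},q_{2h-1},\dots,q_{h+1}$.
She answers them with $q_2,q_3,\dots,q_{h+1}$ and captures him.
\end{proof}

In the last case the mirror cop stands next to the robber for one turn, on~$q_1$.
We shall see that she cannot avoid this and still block him.

\begin{lemma}\label{lem:lower}
We have $\cc(G)\ge 2k$.
\end{lemma}

Informally, the robber travels from root to root.
At $r(x)$ he selects a color~$j$ for which at most one cop is close to $M_j(x)$.
Every other cop obstructs only a few exits of this color.
With his last branching in $T(x)$ he makes sure that the exceptional cop is not ahead of him.
If she reaches~$q_1$ on time, he attacks her and leaves through~$b^+$.
Otherwise he outruns her to~$b^-$.

To make this precise, call a position \emph{good at~$x$} if it is the robber's turn, he is on $r(x)$, and every cop has distance greater than~$s$ from $\Lambda(x)$.
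Put
\[
L=2\lambda+\rho=s+\lambda+(h+1)+\lambda+(2s+1).
\]
For a label~$i$ and $y=x+e_i^{\pm}$, the \emph{route to~$y$} starts at $r(x)$, descends to the out-leaf~$i$, and follows $S(x,i)$ to~$q_0$.
It continues along $q_1,\dots,q_h,b^+$ if $y=x+e_i^+$, and along $q_{2h},\dots,q_{h+1},b^-$ if $y=x+e_i^-$.
Then it follows the main segment to $T(y)$ and climbs to $r(y)$.
The route has length $L-s$, and $s$ more steps lead to $\Lambda(y)$.
The triangle inequality gives the following.

\begin{observation}\label{obs:race}
Suppose that it is the robber's turn, and that he is about to follow a walk of length~$n$ that ends in a set~$\Lambda$.
A cop at distance greater than~$n$ from~$\Lambda$ does not meet him on this walk.
After $t\le n$ moves of both sides, her distance from~$\Lambda$ is greater than $n-t$.
\end{observation}

We therefore need to know which vertices are within distance~$L$ of a main tree.
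The \emph{zone} of a gate is the union of the gate and its six segments.
Distinct gates have disjoint zones.

\begin{lemma}\label{lem:paths}
Let $P$ be a path of length at most~$L$ from a vertex $v\notin T(y)$ to a vertex of $T(y)$.
Then there is a gate~$Q$ with node~$y$ such that one of the following holds.
\begin{enumerate}
\item[(a)] The vertex $v$ lies in the zone of~$Q$.
\item[(b)] After at most $\rho$ edges, $P$ is at a leaf of a tree at some node of~$Q$.
From there it follows a whole segment to~$Q$, a path within~$Q$, and the whole main segment from~$Q$ to $T(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path first enters $T(y)$ along a main segment.
Let $Q$ be the gate of this segment, and assume that $v$ is outside its zone.
Inner vertices of segments have degree~$2$.
Traced backwards, $P$ therefore passes through this entire segment, through a part of~$Q$, and through another entire segment of~$Q$.
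At most $L-2\lambda=\rho$ edges remain.
\end{proof}

In a position that is good at~$x$, we say that a cop \emph{threatens} the label~$i$ if her distance from $\Lambda(x+e_i^+)\cup\Lambda(x+e_i^-)$ is at most~$L$.

\begin{lemma}\label{lem:threat}
In a position that is good at~$x$, a cop at distance greater than~$\rho$ from $M_j(x)$ threatens at most five labels of color~$j$.
\end{lemma}

\begin{proof}
Let the cop be on~$v$, and let her threaten a label~$i$ of color~$j$.
Choose $y=x+e_i^\pm$ and a path~$P$ of length at most~$L$ from~$v$ to $\Lambda(y)$.
Note that $y$ determines~$i$.

The vertex~$v$ lies in at most one zone, and each gate has three nodes.
So at most three labels arise from case~(a) of Lemma~\ref{lem:paths}.
For every other label, either $v\in T(y)$ or case~(b) holds.
Then $v$ is within distance~$\rho$ of a tree at a node~$z$ that equals~$y$ or shares a gate with~$y$.
By~\eqref{eq:far}, this tree and the node~$z$ depend only on~$v$.

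Suppose that $z\ne x$.
The nodes $x$ and~$y$ differ exactly in block~$i$, while $z$ and~$y$ differ in at most one block.
If $z$ agreed with~$x$ in block~$i$, this would force $z=x$.
So $z$ differs from~$x$ in block~$i$ and in at most one other block.
This leaves at most two possibilities for~$i$.

Finally, we rule out $z=x$.
In this situation case~(b) holds with $Q=Q(x,i)$, the only gate that has both $x$ and~$y$ as nodes.
Thus $P$ reaches~$Q$ along $S'(x,i)$ or $S(x,i)$.
The former is impossible, because $v$ has distance greater than~$\rho$ from $M_j(x)$.
In the latter case, $P$ needs at least $s+1$ edges to reach the out-leaf~$i$ of $T(x)$, as the position is good.
An in-leaf of $T(y)$ has distance $2s+1$ from $\Lambda(y)$.
By~\eqref{eq:gate}, the length of~$P$ is thus at least
\[
(s+1)+\lambda+(h+1)+\lambda+(2s+1)=L+1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
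Let there be at most $2k-1$ cops.
By~\eqref{eq:far} and $|X|\ge2k$, some main tree $T(x)$ has distance greater than $s+1$ from all their starting vertices.
The robber starts on $r(x)$, and after the cops' first move the position is good.
It suffices to show that he can get from any good position to another one without being captured.

\smallskip\noindent
\emph{Choosing a pair of labels.}
Let the position be good at~$x$.
By~\eqref{eq:far}, there is a color~$j$ such that at most one cop is within distance~$\rho$ of $M_j(x)$.
If there is such a cop, we call her \emph{special}.
All other cops are \emph{ordinary}.
By Lemma~\ref{lem:threat}, the ordinary cops threaten fewer than $10k$ labels of color~$j$.
Hence there are two sibling out-leaves of color~$j$ whose labels are not threatened by any ordinary cop.

The robber will follow one of the four routes that belong to these two labels.
By Observation~\ref{obs:race}, no ordinary cop meets him on any of them.
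Moreover, when it is his turn at the final root $r(y)$, all ordinary cops have distance greater than~$s$ from $\Lambda(y)$.
So we may assume that the special cop exists, and need only deal with her.

\smallskip\noindent
\emph{Choosing the label.}
The robber first takes $s-1$ steps to the common parent of the two leaves.
This is safe by Observation~\ref{obs:race}, applied with $\Lambda(x)$.
Let $w$ be the position of the special cop at his next turn.
It has distance at most $\rho+s-1\le2\rho$ from $M_j(x)$.
The mirror segments of the two labels are disjoint, so one of the labels, say~$i$, satisfies $w\notin S'(x,i)$.
Put $y^\pm=x+e_i^\pm$ and $L'=L-(s-1)$.
From here on, $q_0,\dots,q_{2h}$ and $b^\pm$ are the vertices of $Q(x,i)$.

\begin{claim}
The distance from~$w$ to $\Lambda(y^-)$ is at least~$L'$.
Every walk of length~$L'$ from~$w$ to $\Lambda(y^-)$ is at~$q_1$ after exactly $\lambda+1$ steps.
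\end{claim}

\begin{proof}[Proof of the claim]
Let $P$ be a path of length at most~$L'$ from~$w$ to $\Lambda(y^-)$.
As $w$ is within distance $2\rho$ of $M_j(x)$, it lies in no main tree and in no gate, and any segment containing it starts in $M_j(x)$.
If $w$ were in the zone of a gate with node~$y^-$, then $x$ would also be a node of this gate.
The gate would be $Q(x,i)$, and we would have $w\in S'(x,i)$, contrary to the choice of~$i$.

So case~(b) of Lemma~\ref{lem:paths} applies.
The leaf appearing there is within distance $3\rho$ of $M_j(x)$, and hence lies in $M_j(x)$ by~\eqref{eq:far}.
It follows that $P$ traverses all of $S'(x,i)$, arrives at~$q_1$, and leaves the gate at~$b^-$.
It needs at least one edge to reach $S'(x,i)$.
By~\eqref{eq:gate}, its length is at least
\[
1+\lambda+(h+1)+\lambda+(2s+1)=L'.
\]
Equality forces $P$ to reach~$q_1$ after exactly $\lambda+1$ edges.
This proves the distance bound.
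In particular, every walk of length~$L'$ from~$w$ to $\Lambda(y^-)$ is a path, and the second statement follows as well.
\end{proof}

\noindent
\emph{Passing the gate.}
The robber now takes $\lambda+1$ steps, through the out-leaf~$i$ and along $S(x,i)$ to~$q_0$.
Suppose that, for some $t\le\lambda+1$, the special cop could be at his $t$-th position after $t$ moves from~$w$.
Continuing along the route to~$y^-$, she would obtain a walk of length at most~$L'$ to $\Lambda(y^-)$.
By the claim it would have length exactly~$L'$ and be at~$q_1$ after $\lambda+1$ steps, whereas it is at~$q_0$.
So the robber reaches~$q_0$ and survives the cops' reply.

If the special cop is now on~$q_1$, he attacks her.
This move is the next step of the route to~$y^+$, so no ordinary cop can punish it.
He completes this route and obtains a position that is good at~$y^+$.

Otherwise, the claim shows that her distance from $\Lambda(y^-)$ is now greater than $L'-(\lambda+1)$.
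This number is the length of the robber's remaining walk to $\Lambda(y^-)$.
By Observation~\ref{obs:race}, he can complete the route to~$y^-$ and obtains a position that is good at~$y^-$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together prove Theorem~\ref{thm:subcubic}.

\section{Conclusion}

We determined all possible pairs of the classical and the attacking cop number.
In particular, for every value of the cop number there are graphs on which doubling the team is optimal.
Up to an additive constant, this persists on subcubic graphs of arbitrarily large girth.
So the bound $\cc(G)\le c(G)+2$ for bipartite graphs has no analogue for triangle-free graphs, or for graphs without short cycles.

We do not know whether there are subcubic graphs with $c(G)=k$ and $\cc(G)=2k$ exactly, for every~$k$.
Our constructions also leave open the question from~\cite{Clow} whether a planar graph can have attacking cop number $5$ or~$6$.

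\end{document}
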